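\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\hiv{\mathbf H^4}
\newcommand\rr{\mathbf R}
\newcommand\z{\mathbf Z}
\newcommand\mt{\widetilde M}
\newcommand\dt{{\cdot}}
\newcommand\ax[1]{\underline{#1}}
\newcommand\nw[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Twelve hyperbolic complements in the 4-sphere]{A short proof that twelve hyperbolic 4-manifolds are complements of tori and Klein bottles in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivan\v si\'c, Ratcliffe and Tschantz showed that twelve hyperbolic 4-manifolds are complements of tori and Klein bottles in a topological 4-sphere. We give a simpler proof that covers all twelve by one argument. The fundamental groups have index 32 in the same right-angled reflection group. To see that a filling is simply connected, we exhibit a set of at most 32 cosets that is preserved by each of the ten reflections. The verification is done by hand and takes five steps for each manifold.
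\end{abstract}

\maketitle

\section{Introduction}

By a hyperbolic manifold we mean a noncompact finite-volume quotient $M=\mathbf H^n/G$, where $G$ is a torsion-free discrete group of isometries. Cutting off the cusps of $M$ leaves a compact manifold whose boundary components are flat. We refer to them as the boundary components of $M$.

In dimension 3 one can often glue solid tori to the boundary components and obtain $S^3$, so that $M$ is a link complement. In dimension 4 the solid tori are replaced by disc bundles over tori and Klein bottles, and examples are much harder to come by.

Ivan\v si\'c \cite{I2} found the first one. It is the orientable double cover $\mt_{1011}$ of manifold no.~1011 in the census of Ratcliffe and Tschantz \cite{RT}, and it is the complement of five tori. Ivan\v si\'c, Ratcliffe and Tschantz \cite{IRT} then added eleven more double covers from the same census. For $\mt_{1011}$ the ambient sphere is known to be smoothly standard \cite{I3,S}. Martelli \cite{M} has given a geometric proof of this, with pictures of the link, by coloring the sides of a right-angled polyhedron. For the list as a whole, the only proof we know of is the one in \cite{IRT}.

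In this paper we reprove the theorem of \cite{IRT}, which is Theorem~\ref{main} below. We keep the outer frame of the original proof: fill the boundary components, show that the resulting closed manifold is simply connected, and apply Freedman's theorem. The work lies in the middle step. In \cite{IRT} it requires a separate presentation with 12 generators and 24 relations for each manifold, a comparison of normal closures in a group and in its subgroup of index 2, and sometimes the Reidemeister--Schreier method. Three of these calculations are printed there, and for the other manifolds the fillings are listed.

We replace all of this by a count of cosets. Each of the twelve fundamental groups $H$ has index 32 in one group $\Gamma$ generated by ten reflections. Let $L\subseteq H$ be the subgroup killed by the filling. We find five reflections that commute when they act on the cosets of $L$, so that the orbit of $L$ under them has at most 32 elements. The fibers of the filling then show, one reflection at a time, that the other five also preserve this orbit. Hence $L=H$. No presentation of $H$ is needed, and each manifold takes one row of Table~\ref{fillings}. This depends on choosing the fibers suitably, and our choices often differ from those in \cite{IRT}.

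Describing such manifolds by colorings goes back to Vesnin \cite{V} and to Davis and Januszkiewicz \cite{DJ}. It is applied to cusps in \cite{FKS} and to the census of \cite{RT} in \cite{M}. Deducing the action of a generator from a relator in which it occurs once is the basic step of Todd--Coxeter enumeration \cite{TC}. What we add is the criterion of Proposition~\ref{step} and a choice of fillings to which it applies. From \cite{IRT} we use only the list of manifolds and their side-pairing codes.

\section{Preliminary facts on filling}\label{prelim}

Let $E=\rr^3/\Lambda$ be a closed flat 3-manifold. We say that $E$ has \emph{type A} if $\Lambda$ consists of translations. It has \emph{type B} if the linear parts of the elements of $\Lambda$ are the identity and a single half-turn. A translation $t\in\Lambda$ is \emph{admissible} if it is a primitive vector of the translation lattice of $\Lambda$ and, in type B, is perpendicular to the axis of the half-turn.

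The following construction is well known (compare \cite{I1} and \cite[\S2]{IRT}). We include its proof.

\begin{proposition}\label{fill}
Let $M$ be a hyperbolic 4-manifold whose boundary components have type A or B, and choose an admissible translation for each of them. Let $L$ be the normal closure of these translations in $\pi_1M$. Then there is a closed smooth 4-manifold $N$ with
\[
\pi_1N=\pi_1M/L,\qquad \chi(N)=\chi(M),
\]
in which $M$ is the complement of disjoint smooth surfaces: a torus for each component of type A and a Klein bottle for each component of type B.
\end{proposition}

\begin{proof}
Let $t$ be admissible for $E=\rr^3/\Lambda$. Every linear part sends $t$ to $t^{\pm1}$. So $\Lambda/\langle t\rangle$ acts on $\rr^3/\langle t\rangle=S^1\times\rr^2$, by isometries in each factor. Since $t$ is primitive, the translations in $\Lambda/\langle t\rangle$ act faithfully on $\rr^2$, as a lattice. In type B any other element has no fixed point in $\rr^3$, so it is a screw motion with a nonzero shift along the axis. It therefore acts on $\rr^2$ as a glide reflection.

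Thus $\Lambda/\langle t\rangle$ acts freely on $\rr^2$, and the quotient is a torus in type A and a Klein bottle in type B. The action extends to $D^2\times\rr^2$. The quotient of this is a disc bundle with boundary $E$, fundamental group $\Lambda/\langle t\rangle$ and Euler characteristic $0$. Glue in these disc bundles to obtain $N$. Removing their zero sections gives back $M$. The two formulas follow from van Kampen's theorem and the additivity of $\chi$.
\end{proof}

We call the chosen translations the \emph{fibers}. A closed simply connected 4-manifold with Euler characteristic 2 has no second homology, so it is a homotopy sphere. Freedman's solution of the topological Poincar\'e conjecture therefore gives the following.

\begin{theorem}[Freedman \cite{F}]\label{freedman}
A closed simply connected 4-manifold with Euler characteristic 2 is homeomorphic to $S^4$.\qed
\end{theorem}

\section{The 10-sided polyhedron, its colorings and cusps}\label{poly}

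We recall the construction in \cite{RT}. Let $\epsilon_1,\dots,\epsilon_4$ be the standard basis of $\rr^4$. In the ball model of $\hiv$, the unit spheres centered at the points $\pm\epsilon_i\pm\epsilon_j$, $i<j$, bound the regular ideal 24-cell $Q$. The part of $Q$ where all coordinates are nonnegative is a right-angled polyhedron $P$ with ten sides. The reflections in these sides will be called \emph{letters}, and are named as follows:
\begin{itemize}
\item $p,q,r,s$ are the reflections in the hyperplanes $x_1=0,\dots,x_4=0$;
\item $a,b,c,d,e,f$ are the reflections in the spheres centered at $\epsilon_i+\epsilon_j$, for $ij=12$, $13$, $23$, $14$, $24$, $34$ respectively.
\end{itemize}
(They are not the side-pairings that carry some of these names in \cite{IRT}.)

The ideal vertices of $P$ are $v_j=\epsilon_j$ for $j\le4$, and $v_5=(\frac12,\frac12,\frac12,\frac12)$. Two sides of $P$ either meet at a right angle or are tangent at an ideal vertex. In the second case we say that the two letters form a \emph{pair}. There are fifteen pairs, the edges of a Petersen graph:
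\begin{equation}\label{pairs}
\begin{array}{c|c|c|c|c}
v_1&v_2&v_3&v_4&v_5\\ \hline
qa,\ rb,\ sd&pa,\ rc,\ se&pb,\ qc,\ sf&pd,\ qe,\ rf&af,\ be,\ cd
\end{array}
\end{equation}
The reflection group $\Gamma$ of $P$ is defined by the relations that every letter has order 2 and that \emph{two letters commute unless they form a pair}. Note that no letter is paired with both members of a pair.

\subsection*{Colors}
A manifold $M=\hiv/G$ of the census is specified by six hexadecimal digits, one for each of $a,\dots,f$. A digit stands for an element of $K=\langle p,q,r,s\rangle\cong\z_2^4$, where $p,q,r,s$ have the values $1,2,4,8$. Let $\kappa\colon\Gamma\to K$ be the homomorphism that is the identity on $K$ and sends $a,\dots,f$ to these six elements. Every side of $Q$ is a $K$-translate of the side of one of the letters $u=a,\dots,f$. Its side-pairing is the reflection in that side followed by $\kappa(u)$. So $G\subseteq\ker\kappa$, and equality holds because both groups have index 16 in $\Gamma$. By \cite{RT}, $M$ is a manifold with $\chi(M)=1$.

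Let $M$ be nonorientable. Its orientable double cover $\mt=\hiv/H$ has $\chi(\mt)=2$, and $H$ consists of the words of even length in $G$. To record length, append a fifth coordinate to $\kappa(u)\in\z_2^4$, chosen so that the number of nonzero coordinates is odd. The resulting vector $\lambda(u)$ is the \emph{color} of the letter $u$. We obtain a surjective homomorphism
\[
\lambda\colon\Gamma\to V=\z_2^5\qquad\text{with}\qquad H=\ker\lambda,\qquad[\Gamma:H]=32.
\]
The coordinates on $V$ are $y_1,\dots,y_5$, and we write a vector by listing its nonzero positions. Thus $p,q,r,s$ always have the colors $1,2,3,4$. The other colors are in Table~\ref{colors}.\footnote{The code of no.~1091 is misprinted as 53RR35 in \cite[Example 4.7]{IRT}. The translations $c^{-1}h$ and $e^{-1}g$ listed there, in the notation of that paper, force both middle digits to be F.}

\begin{table}[ht]\small
\begin{tabular}{r|c|cccccc}
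no.&code&$a$&$b$&$c$&$d$&$e$&$f$\\ \hline
1011&14FF28&1&3&12345&12345&2&4\\
71&13EB34&1&125&234&124&125&3\\
23&1569A4&1&135&235&145&245&3\\
231&1569F4&1&135&235&145&12345&3\\
112&13C874&1&125&345&4&123&3\\
51&156A9C&1&135&235&245&145&345\\
1092&53FFCA&135&125&12345&12345&345&245\\
56&13D935&1&125&134&145&125&135\\
92&1348EC&1&125&3&4&234&345\\
40&143CF9&1&3&125&345&12345&145\\
36&1468AF&1&3&235&4&245&12345\\
1091&53FF35&135&125&12345&12345&125&135
\end{tabular}
\medskip
\caption{Codes and colors}\label{colors}
\end{table}

\subsection*{Boundary components}
A small horosphere centered at $v_j$ meets $P$ in a rectangular box, whose opposite faces correspond to the three pairs at $v_j$. The stabilizer $\Gamma_j$ of $v_j$ is generated by these six letters, and is a product of three infinite dihedral groups. Each pair $uu'$, read as a product, is a translation of the horosphere. The three pairs form an orthogonal basis of the translation lattice of $\Gamma_j$. Conjugation by one of the six letters inverts its own pair and fixes the other two.

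Put $V_j=\lambda(\Gamma_j)$ and $H_j=H\cap\Gamma_j$. The boundary components of $\mt$ over $v_j$ correspond to the double cosets $Hg\Gamma_j$, and hence to the cosets $\lambda(g)+V_j$ in $V$. We call this coset the \emph{class} of the component. The fundamental group of the component is $gH_jg^{-1}$.

A \emph{dependency} at $v_j$ is a subset of the six letters whose colors add up to zero. The dependencies form a vector space over $\z_2$. If its dimension is $n$, then $\dim V_j=6-n$, so there are $2^{n-1}$ components over $v_j$. Table~\ref{cusps} gives a basis of this space in every case. Each entry is read off from six colors in Table~\ref{colors}.

\begin{table}[ht]\footnotesize
\begin{tabular}{r|l|l|l|l|l|cc}
no.&$v_1$&$v_2$&$v_3$&$v_4$&$v_5$&A&B\\ \hline
1011&$rb$&$pa$&$sf$&$qe$&$cd$&5&0\\
71&$qa\dt sd$&$pa$&$qc\dt sf$&$rf$&$be,\ af\dt cd$&6&0\\
23&$rb\dt sd$&$pa,\ rc\dt se$&$pb\dt qc$&$rf,\ pd\dt qe$&$be\dt cd$&7&0\\
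231&$rb\dt sd$&$pa,\ p\dt c\dt\ax{se}$&$pb\dt qc$&$rf,\ d\dt r\dt\ax{qe}$&$af\dt be\dt cd$&3&4\\
112&$sd$&$pa$&$pb\dt qc\dt sf$&$rf,\ p\dt r\dt\ax{qe}$&$be\dt cd$&4&2\\
51&$qa\dt rb\dt sd$&$pa$&$pb\dt qc,\ pb\dt sf$&$pd\dt qe,\ d\dt q\dt\ax{rf}$&$be\dt cd$&5&2\\
1092&$qa\dt rb,\ qa\dt sd$&$pa\dt se$&$pb\dt sf$&$pd\dt qe,\ pd\dt rf$&$cd,\ af\dt be$&8&0\\
56&$q\dt b\dt\ax{sd}$&$pa,\ p\dt s\dt\ax{rc}$&$pb\dt qc\dt sf$&$qe\dt rf$&$be,\ af\dt cd$&4&3\\
92&$sd$&$pa,\ rc$&$pb\dt qc\dt sf$&$d\dt r\dt\ax{qe}$&$af\dt be$&5&1\\
40&$rb$&$pa,\ rc\dt se$&$qc\dt sf$&$pd\dt qe,\ pd\dt rf$&$b\dt d\dt\ax{af}$&6&1\\
36&$rb,\ sd$&$pa,\ rc\dt se$&$p\dt c\dt\ax{sf}$&$p\dt e\dt\ax{rf}$&$af\dt be,\ af\dt cd$&6&2\\
1091&$qa\dt rb,\ qa\dt sd$&$rc\dt se$&$qc\dt sf$&$qe\dt rf$&$af,\ be,\ cd$&9&0
\end{tabular}
\medskip
\caption{Dependencies, and the numbers of components of types A and B}\label{cusps}
\end{table}

A word in $\Gamma_j$ lies in $H_j$ exactly when the letters that occur in it an odd number of times form a dependency. Its linear part reverses the direction of a pair exactly when that dependency contains just one letter of the pair. So the components over $v_j$ have type A if all basis elements are unions of pairs. In every other entry of the table, exactly one basis element is not such a union, and it splits two pairs. The components then have type B, and the axis is the direction of the third pair, which is underlined. This gives the totals in the last two columns.

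\subsection*{Fibers}
We use two kinds of elements $m\in H_j$:
\begin{itemize}
\item a \emph{simple word} is a product of one, two or three distinct pairs at $v_j$ that together form a dependency;
\item a \emph{square} is a word $(uu')^2$, where $uu'$ is a pair at $v_j$ that is not a dependency.
\end{itemize}
In type B we also require that $m$ does not involve the underlined pair, so that $m$ is perpendicular to the axis. A simple word has coordinates $0$ and $1$ in the basis of pairs, so it is primitive. A square is primitive in the translation lattice of $H_j$ because $uu'\notin H_j$. Both kinds are therefore admissible.

To \emph{fill a component with $m$} means to choose any $g\in\Gamma$ with $\lambda(g)$ in the class of the component, and to take $gmg^{-1}$ as the fiber. The choice of $g$ will play no role.

\section{The twelve ``link'' complements in the 4-sphere}\label{links}

Suppose that every boundary component of $\mt$ has been filled with a simple word or a square. Let $L$ be the normal closure of the fibers in $H$. Our aim is to show that $L=H$. The subgroup $L$ is not known in advance to be normal in $\Gamma$, so we work with the set $X=L\backslash\Gamma$ of right cosets, on which $\Gamma$ acts from the right. Since $L\subseteq H$, the color $\lambda(x)\in V$ of a coset $x$ is well defined.

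\begin{proposition}\label{fixed}
Let a component over $v_j$ be filled with $m$, and let $x\in X$ have its color in the class of this component. Then $x$ is fixed by a word obtained from $m$ by inverting some (possibly none) of its pairs. Consequently:
\begin{enumerate}
\item if all components over $v_j$ are filled with $(uu')^2$, then $u$ and $u'$ commute on $X$;
\item if all components over $v_j$ are filled with the single pair $uu'$, then $u$ and $u'$ commute on $X$ with every letter.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $gmg^{-1}$ be the fiber and write $x=Lg'$. Since $\lambda(g')\in\lambda(g)+V_j$, we have $g'=hg\gamma$ with $h\in H$ and $\gamma\in\Gamma_j$. The word $m'=\gamma^{-1}m\gamma$ has the required form. It fixes $x$, because
\[
g'm'g'^{-1}=h(gmg^{-1})h^{-1}\in L .
\]
In (1) and (2) this applies to every $x$, with $m'=m^{\pm1}$, so $m$ acts trivially on $X$. That proves (1). In (2) it says that $u$ and $u'$ act in the same way, and every letter commutes with at least one of them.
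\end{proof}

A \emph{seed} is a set of five letters that commute with one another on $X$. Given a seed, let $\Omega\subseteq X$ be the orbit of the coset $L$ under the group it generates. Then $|\Omega|\le32$. Call a letter \emph{good} if it maps $\Omega$ into itself. The letters of the seed are good.

\begin{proposition}\label{step}
Fix a seed.
\begin{enumerate}
\item If all ten letters are good, then $L=H$.
\item Let $m$ be a simple word at $v_j$, let $u$ be one of its letters, and suppose that its other letters are good. Choose some good letters that commute with $u$ on $X$, called \emph{helpers}, and let $U$ be the span of $V_j$ and their colors. If every coset of $U$ in $V$ contains the class of a component filled with $m$, then $u$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The action of $\Gamma$ on $X$ is transitive and preserves $\Omega$, so $X=\Omega$. Hence $[\Gamma:L]\le32=[\Gamma:H]$.

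(2) Let $x\in\Omega$. By hypothesis there is a product $w$ of helpers, possibly empty, such that $\lambda(xw)$ lies in the class of a component filled with $m$. By Proposition~\ref{fixed}, $xw$ is fixed by a word $m'$ obtained from $m$ by inverting some pairs. The pairs in $m'$ commute, and $u$ occurs only once. So $m'$ or its inverse equals $uz$, where $z$ is a product of good letters. Thus $xwu=xwz^{-1}$, and
\[
xu=xwuw^{-1}=xwz^{-1}w^{-1}\in\Omega.\qedhere
\]
\end{proof}

The condition on $U$ holds with no helpers when all components over $v_j$ are filled with $m$. It also holds when $U=V$ and at least one component is filled with $m$. In particular, if there are two components over $v_j$, one helper with color outside $V_j$ is enough.

\begin{theorem}[Ivan\v si\'c, Ratcliffe and Tschantz {\cite[Theorem 4.4]{IRT}}]\label{main}
For each manifold of the Ratcliffe--Tschantz census listed below, the orientable double cover is the complement, in a manifold homeomorphic to $S^4$, of the stated numbers of disjoint tori and Klein bottles.
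\begin{center}\small\upshape
\begin{tabular}{l|cccccccccccc}
no.&1011&71&23&1092&1091&231&112&56&92&51&40&36\\ \hline
tori&5&6&7&8&9&3&4&4&5&5&6&6\\
Klein bottles&0&0&0&0&0&4&2&3&1&2&1&2
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
As in \cite{IRT}, the ambient manifold is smooth but is identified with $S^4$ only up to homeomorphism. The theorem is a statement about the complements. We do not claim that our fillings produce the same links as those of \cite{IRT}.
\end{remark}

\begin{proof}
The numbers in the theorem are the numbers of components of types A and B in Table~\ref{cusps}, and $\chi(\mt)=2$. By Proposition~\ref{fill} and Theorem~\ref{freedman}, it is enough to find fillings with $L=H$. They are given in Table~\ref{fillings}.

\begin{table}[ht]\small
\begin{tabular}{r|c|l|lllll}
no.&seed&squares&\multicolumn{5}{l}{simple words, in the order of use}\\ \hline
1011&$pqbdf$&&$p\nw a$&$\nw rb$&$\nw sf$&$q\nw e$&$\nw cd$\\
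71&$pqbdf$&&$p\nw a$&$\nw rf$&$qa\dt\nw sd$&$q\nw c\dt sf$&$b\nw e$\\
23&$pqbdf$&&$p\nw a$&$\nw rf$&$rb\dt\nw sd$&$pb\dt q\nw c$&$b\nw e\dt cd$\\
231&$pqbdf$&&$p\nw a$&$\nw rf$&$rb\dt\nw sd$&$pb\dt q\nw c$&$af\dt b\nw e\dt cd$\\
112&$pqbdf$&&$p\nw a$&$\nw rf$&$\nw sd$&$pb\dt q\nw c\dt sf$&$b\nw e\dt cd$\\
51&$pqbdf$&&$p\nw a$&$pb\dt\nw sf$&$pd\dt q\nw e$&$qa\dt\nw rb\dt sd$&$be\dt\nw cd$\\
1092&$pqrsc$&&$c\nw d$&$q\nw a\dt sd$&$pd\dt r\nw f$&$pa\dt s\nw e$&$p\nw b\dt sf$\\ \hline
56&$pqrsb$&$rb$&$p\nw a$&$b\nw e\,[r]$&$qe\dt r\nw f$&$pb\dt q\nw c\dt sf$&$af\dt c\nw d\,[r]$\\
92&$pqrsf$&$rf$&$s\nw d$&$r\nw c\,[f]$&$p\nw b\dt qc\dt sf$&$p\nw a\,[b]$&$af\dt b\nw e$\\
40&$prcef$&$qc,\ cd$&$r\nw b$&$p\nw d\dt rf\,[c]$&$\nw qe\dt rf\,[c]$&$rc\dt\nw se\,[q]$&$p\nw a\,[d]$\\
36&$pqbdf$&$qc,\ qe$&$p\nw a$&$af\dt b\nw e\,[q]$&$af\dt\nw cd\,[q]$&$\nw rb\,[e]$&$\nw sd\,[c]$\\ \hline
1091&$pqbdf$&$pa,\ pb,\ pd$&$\nw af\,[p]$&$qa\dt\nw rb\,[p]$&$qa\dt\nw sd\,[p]$&$b\nw e\,[p,r]$&$\nw cd\,[p,s]$
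\end{tabular}
\medskip
\caption{The fillings. The new letter is in bold, and helpers are in brackets.}\label{fillings}
\end{table}

The table is read as follows. By \eqref{pairs}, each word belongs to a unique vertex.
\begin{itemize}
\item An entry $uu'$ in the third column stands for the square $(uu')^2$. There is only one component over its vertex, and we fill it with this square. So $u$ and $u'$ commute on $X$, by Proposition~\ref{fixed}(1).
\item A simple word without brackets is used on every component over its vertex.
\item Where two words with brackets share a vertex, there are two components over it, and each word fills one of them. The only exception is $v_5$ for no.~1091, which is described in Example~\ref{ex3}.
\end{itemize}
Comparison with Table~\ref{cusps} shows that every component is filled exactly once, and that the requirements of \S\ref{poly} are met. Indeed, each simple word is a listed dependency, except for $qe\dt rf$ in no.~40, which is the sum of two. No squared pair is a dependency, and no word involves an underlined pair.

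In every row, the five bold letters are the five letters outside the seed. The remaining letters of each simple word, and its helpers, are either in the seed or bold earlier in the row. So five applications of Proposition~\ref{step}(2), from left to right, will show that all letters are good. It remains to check that the seed commutes on $X$, and that the helpers satisfy the hypotheses of that proposition.

\begin{example}[Nos.~1011, 71, 23, 231, 112, 51 and 1092]
There are no helpers to check. In the first six rows, the only pairs inside the seed are $pb$ and $pd$. The word $pa$ fills all components over $v_2$, so $p$ commutes on $X$ with every letter, by Proposition~\ref{fixed}(2). For no.~1092 the pairs inside the seed are $qc$ and $rc$, and the word $cd$ does the same for $c$.

To illustrate, the whole argument for no.~23 runs as follows. The letters $p,q,b,d,f$ are good. Then $pa$ gives $a$, $rf$ gives $r$, $rb\dt sd$ gives $s$, $pb\dt qc$ gives $c$, and $be\dt cd$ gives $e$.
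\end{example}

\begin{example}[Nos.~56, 92, 40 and 36]
Here too the first simple word is a single pair used on all components over its vertex, so its letters commute on $X$ with every letter. Each helper must commute on $X$ with the bold letter, and must have its color outside the hyperplane $V_j$.

\smallskip\noindent
\emph{No.~56.} The pairs in the seed are $pb$ and $rb$. They commute on $X$ because of the fibers $pa$ and $(rb)^2$. The helper $r$ is not paired with $e$ or $d$. Its color $3$ lies outside $V_5=\{y_2+y_3+y_4+y_5=0\}$.

\smallskip\noindent
\emph{No.~92.} The pairs in the seed are $sf$ and $rf$. They commute because of $sd$ and $(rf)^2$. The helper $f$ is not paired with $c$, and $b$ is not paired with $a$. Their colors $345$ and $125$ lie outside $V_2=\{y_5=0\}$.

\smallskip\noindent
\emph{No.~40.} The pairs in the seed are $rc$ and $rf$. They commute because of $rb$. The helper $c$ commutes with $d$ and $q$ because of the two squares, and its color $125$ lies outside $V_4=\{y_4+y_5=0\}$. The helper $q$ is not paired with $s$, and $d$ is not paired with $a$. Their colors $2$ and $345$ lie outside $V_2=\{y_2+y_5=0\}$.

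\smallskip\noindent
\emph{No.~36.} The pairs in the seed are $pb$ and $pd$. They commute because of $pa$. The helper $q$ commutes with $e$ and $c$ because of the two squares, and its color $2$ lies outside $V_5=\{y_2+y_5=0\}$. The helper $e$ is not paired with $r$, and $c$ is not paired with $s$. Their colors $245$ and $235$ lie outside $V_1=\{y_5=0\}$.
\end{example}

\begin{example}[No.~1091]\label{ex3}
All three pairs containing $p$ are squared, so $p$ commutes on $X$ with every letter. In particular the seed commutes. We have
\[
V_1=\{y_1+y_5=0\},\qquad V_5=\{y_1+y_5=y_2+y_3+y_4+y_5=0\}.
\]
The four classes over $v_5$ are represented by $0$, $\lambda(r)$, $\lambda(p)$ and $\lambda(pr)$, and $\lambda(s)\equiv\lambda(r)$ modulo $V_5$. Fill the first two with $af$, the third with $be$, and the fourth with $cd$.

The two classes filled with $af$ lie in the two different cosets of $V_5+\langle\lambda(p)\rangle$, so $a$ is good. Since $\lambda(p)\notin V_1$, the next two words give $r$ and $s$. Finally, $r$ is not paired with $e$, and $s$ is not paired with $c$. Each of the helper sets $\{p,r\}$ and $\{p,s\}$ gives $U=V$, so $e$ and $c$ are good.
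\end{example}

In all twelve cases every letter is good. Proposition~\ref{step}(1) gives $L=H$, and the theorem follows.
\end{proof}

\end{document}
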